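\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{On a rigidity theorem of Hang and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact connected manifold with nonnegative Ricci curvature is flat and has
connected boundary, provided its boundary components are simply connected and
mean convex and its curvature vanishes along them. We give a short proof of
this theorem of Hang and Wang. Bochner's formula turns vector fields that are
parallel along the boundary into parallel fields on the whole manifold, and
both conclusions then follow by linear algebra.
\end{abstract}
\subjclass{53C24, 53C21}
\keywords{rigidity, Ricci curvature, mean convex boundary, parallel vector field, Bochner's formula}
\maketitle

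The subject of this note goes back to a result of Schroeder and Strake
\cite[Theorem 1]{SS}, the first case of which reads as follows.

\begin{quotation}
A compact manifold of nonnegative Ricci curvature whose boundary is convex and
simply connected is flat as soon as it is flat near the boundary.
\end{quotation}

They conjectured that the curvature need only vanish at the boundary points
themselves. After partial results of Xia (see \cite{X}), Hang and Wang
\cite[Theorem 1]{HW} settled this case of the conjecture in the stronger form
below. All our manifolds are smooth, of dimension $n\geq2$, and have nonempty
boundary.

\begin{theorem}[Hang--Wang]\label{main}
Suppose that the compact connected Riemannian manifold $M^{n}$ has nonnegative
Ricci curvature, and that its sectional curvatures are zero at all points of
$\partial M$. Suppose also that the components of $\partial M$ are simply
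connected and have nonnegative mean curvature. Then $M$ is flat and
$\partial M$ is connected.
\end{theorem}

The proof in \cite{HW} has four steps. The boundary is connected by the
splitting theorem of Ichida and Kasue \cite{I,K}, which is reproved there. The
Gauss and Codazzi equations and the fundamental theorem for hypersurfaces give
an isometric immersion $\phi:\partial M\rightarrow\mathbb{R}^{n}$. Following
Ros \cite{Ro}, Reilly's formula \cite{Re} is summed over the components of the
harmonic extension of $\phi$ and estimated. Finally, the equality case at a
point of positive mean curvature shows that the extension is an isometric
immersion. Miao and Wang \cite{MW} later weakened the hypothesis of the last
two steps to an integral condition. For spin manifolds, Raulot \cite{Ra}
obtained the theorem under nonnegative scalar curvature from $\phi$ and a
boundary problem for the Dirac operator.

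We keep the idea of extending boundary functions harmonically, but need none of
the four steps. There is no splitting theorem, no immersion and no analysis of
equality on the boundary, and a short direct computation takes the place of
Reilly's formula. The point is that $n-1$ independent parallel vector fields
already force both conclusions, and that to produce them it is enough to
control their tangential parts on the boundary.

Let us set up the notation. Put $\Sigma=\partial M$, and let $D$, $R$ and $Rc$
be the Levi-Civita connection, the curvature tensor and the Ricci tensor of
$M$. With $\nu$ the outward unit normal, put $A(X)=D_{X}\nu$ for $X\in T\Sigma$
and $H=\operatorname{tr}A$. The gradient and divergence of $\Sigma$ are
$\nabla_{\Sigma}$ and $\operatorname{div}_{\Sigma}$. A section $V$ of
$TM|_{\Sigma}$ has tangential part $V^{\top}$, and is called \emph{parallel
along} $\Sigma$ if $D_{X}V=0$ for all $X\in T\Sigma$. Every smooth function on
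$\Sigma$ has a harmonic extension $u$ that is smooth up to the boundary.
Bochner's formula $\frac{1}{2}\Delta|\nabla u|^{2}=|D^{2}u|^{2}+Rc(\nabla
u,\nabla u)$ and the divergence theorem give
\begin{equation}\label{bochner}
\int_{M}\left(|D^{2}u|^{2}+Rc(\nabla u,\nabla u)\right)d\mu
=\int_{\Sigma}D^{2}u(\nabla u,\nu)\,dS.
\end{equation}

Now let $M$ be as in Theorem \ref{main}. A circle is not simply connected, so
$n\geq3$. Choose a component $\Sigma_{0}$ of $\Sigma$, a point $p\in\Sigma_{0}$
and a basis $e_{1},\dots,e_{n-1}$ of $T_{p}\Sigma$. Since $R=0$ at the points
of $\Sigma_{0}$, the connection $D$ on $TM|_{\Sigma_{0}}$ is flat. As
$\Sigma_{0}$ is simply connected, parallel transport extends each $e_{i}$ to a
field $V_{i}$ parallel along $\Sigma_{0}$. The one-form
$\alpha_{i}=\langle V_{i},\cdot\,\rangle$ on $\Sigma_{0}$ satisfies
\[
d\alpha_{i}(X,Y)=\langle D_{X}V_{i},Y\rangle-\langle D_{Y}V_{i},X\rangle=0,
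\]
so it is exact, again by simple connectivity. Thus
$V_{i}^{\top}=\nabla_{\Sigma}f_{i}$ for a smooth function $f_{i}$ on
$\Sigma_{0}$. On $\Sigma\setminus\Sigma_{0}$ we set $V_{i}=0$ and $f_{i}=0$.
The next proposition applies to each pair $(V_{i},f_{i})$.

\begin{proposition}\label{ext}
Let $M$ be a compact connected Riemannian manifold with $Rc\geq0$ and $H\geq0$.
Let $V$ be parallel along $\Sigma$, with $V^{\top}=\nabla_{\Sigma}f$ for some
$f\in C^{\infty}(\Sigma)$. Then the harmonic extension $u$ of $f$ has parallel
gradient.
\end{proposition}

For $V=0$ this is the computation by which \cite{HW} treats a disconnected
boundary. The identity \eqref{key} below can also be extracted from Reilly's
formula (compare \cite[Theorem 2.1]{MW}), and our $f_{i}$ are in effect
coordinates of $\phi$. Extending boundary data to parallel objects, after
setting them to zero on the other components, is the scheme used for spinors in
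\cite{Ra}. Flatness is obtained by counting parallel forms in \cite{RS}, and
parallel frames along a surface are used for rigidity in nonpositive curvature
in \cite{GHRS}.

\begin{proof}
Along $\Sigma$ the fields $\nabla u$ and $V$ have the same tangential part, so
there are smooth functions $v,w$ on $\Sigma$ with
\[
V=V^{\top}+v\nu,\qquad\nabla u=V+w\nu.
\]
Differentiate both equations in a direction $X\in T\Sigma$. Since $D_{X}V=0$,
\[
0=D_{X}V^{\top}+(Xv)\nu+vA(X),\qquad D_{X}\nabla u=(Xw)\nu+wA(X).
\]
The trace of the first over $T\Sigma$ is
$\operatorname{div}_{\Sigma}V^{\top}=-Hv$. The normal component of the second
is $D^{2}u(X,\nu)=Xw$, and its trace over $T\Sigma$, together with
$\Delta u=0$, gives $D^{2}u(\nu,\nu)=-Hw$. As
$\nabla u=V^{\top}+(v+w)\nu$, we find
\[
D^{2}u(\nabla u,\nu)=\langle V^{\top},\nabla_{\Sigma}w\rangle-Hw(v+w)
=\operatorname{div}_{\Sigma}(wV^{\top})-Hw^{2}.
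\]
The divergence integrates to zero over the closed manifold $\Sigma$, and
\eqref{bochner} becomes
\begin{equation}\label{key}
\int_{M}\left(|D^{2}u|^{2}+Rc(\nabla u,\nabla u)\right)d\mu
+\int_{\Sigma}Hw^{2}\,dS=0.
\end{equation}
Every term is nonnegative, so $D^{2}u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_{i}$ be the harmonic extension of $f_{i}$. By Proposition \ref{ext} the
fields $\nabla u_{1},\dots,\nabla u_{n-1}$ are parallel. Their tangential parts
at $p$ are $e_{1},\dots,e_{n-1}$, so they are linearly independent at $p$, and
hence at every point of $M$.

Each curvature endomorphism $R(Y,Z)$ of $M$ annihilates these $n-1$ fields, so
its rank is at most one. Being skew-symmetric, it is zero. Thus $M$ is flat.

On $\Sigma\setminus\Sigma_{0}$ the functions $u_{1}$ and $u_{2}$ vanish, so the
independent fields $\nabla u_{1}$ and $\nabla u_{2}$ would both be multiples of
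$\nu$ there. Hence $\Sigma\setminus\Sigma_{0}$ is empty.
\end{proof}

Apart from $Rc\geq0$ and $H\geq0$, this proof used only that one component
$\Sigma_{0}$ is simply connected and that $R(X,Y)=0$ for $X,Y\in T\Sigma_{0}$.
If $R$ vanishes on all of $\Sigma$, then a single harmonic function suffices for
flatness. This allows boundaries that are not simply connected, such as that of
the product of a Euclidean ball and a flat torus.

\begin{theorem}
Let $M$, $V$ and $f$ be as in Proposition \ref{ext}. If $f$ is not constant and
the sectional curvatures of $M$ are zero at all points of $\Sigma$, then $M$ is
flat.
\end{theorem}

\begin{proof}
The field $\nabla u$ is parallel and nonzero. Its local flow in the interior
consists of isometries, so $|R|$ is constant along its integral curves. On such
a curve the bounded function $u$ grows at the constant rate $|\nabla u|^{2}>0$.
Since $M$ is compact, the curve through any interior point therefore reaches
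$\Sigma$ in finite time, and there $|R|=0$.
\end{proof}

\end{document}
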